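\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hy}{\text{-}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\smallo}{\operatorname{o}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

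\NumberTheoremsIn{subsection}

\title[Super-H\"older vectors of every exponent]{Super-H\"older vectors of every exponent \\ and ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $L/K$ be a totally ramified $p$-adic Lie extension of dimension $d$. Berger and Rozensztajn showed, for $p \neq 2$, that the super-H\"older vectors of exponent $d$ in the tilt of $L$ form the perfection of the field of norms, and they asked for a description of those of exponent $1$. We compute the super-H\"older vectors of every exponent, for every $p$ and every infinitely ramified $p$-adic Lie extension. More generally, for any arithmetically profinite extension, we show that a series in the tilt satisfies a convex continuity estimate along the ramification filtration if and only if each of its monomials does, with the same constants. We also prove an optimal inequality of Ax-Sen-Tate type for such series.
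\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setlength{\baselineskip}{18pt}
\section*{Introduction}

Let $p$ be any prime number, and let $K$ be a $p$-adic field, by which we mean a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Let $L/K$ be a totally ramified Galois extension whose group $\Gamma$ is a $p$-adic Lie group of dimension $d \geq 1$. The field of norms of $L/K$ is a field of power series $X_K(L) = k\dpar{X}$, and the tilt $\et_L$ of $\hat{L}$ is its completed perfection. An element of $\et_L$ is therefore a series $x = \sum_{i \in \ZZ[1/p]} a_i X^i$ with $a_i \in k$, having finitely many nonzero terms below any bound. We write $S(x)$ for the set of $i \neq 0$ such that $a_i \neq 0$, and $\val$ for the $X$-adic valuation.

Choose a uniform open subgroup $G$ of $\Gamma$, and let $G_n = G^{p^n}$. Following Berger and Rozensztajn \cite{BR25}, given $e>0$ and $\lambda \in \RR$, we write $x \in \et_L^{G \hy e \hy \sh,\lambda}$ if there is a $\mu \in \RR$ such that $\val(gx-x) \geq p^{\lambda+en}+\mu$ for all $n \geq 0$ and $g \in G_n$. The union of these spaces over all $\lambda$ does not depend on $G$. It is the field $\et_L^{e \hy \sh}$ of super-H\"older vectors of exponent $e$.

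The main theorem of \cite{BR25} states that if $p \neq 2$, then $\et_L^{d \hy \sh} = \cup_{n \geq 0} \phi^{-n}(X_K(L))$. The cyclotomic case had been treated in \cite{BR22}, and Porat \cite{Por24} has since given another proof of that case. However, the exponent that corresponds to locally analytic vectors is $e=1$ (see \S 2.2 of \cite{Por24}), and remark 2.2.4 of \cite{BR25} asks for a description of $\et_L^{1 \hy \sh}$. Our first result (theorem \ref{shtot}) deals with all exponents and all primes. Note that if $i \notin \ZZ$, then $|i|_p$ is the denominator of $i$.

\begin{enonce*}{Theorem A}
If $0 < e \leq d$, then $x \in \et_L^{e \hy \sh}$ if and only if
\[ |i|_p = \bigO(i^{d/e-1}) \quad \text{as $i \to +\infty$ in $S(x)$}. \]
If $e>d$, then $\et_L^{e \hy \sh} = k$.
\end{enonce*}

For $e=d$, the condition says that the denominators are bounded, and we get the theorem of \cite{BR25}, now also for $p=2$. For $e=1$, it says that the denominator of $i$ is $\bigO(i^{d-1})$. This can be rewritten as a Taylor expansion in $d-1$ variables over the field of norms (coro \ref{taylor}), which is the kind of description suggested in \cite{BR25}. We also remove the assumption on the residue extension, which is finite in \cite{BR25}: theorem \ref{shgen} applies to every $p$-adic Lie extension whose inertia group is infinite.

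Theorem A does not keep track of $\lambda$ and $\mu$. There is an exact statement behind it, in which the $G_n$ are replaced by the upper ramification subgroups $\GG_K^u$ of $\GG_K = \Gal(\overline{K}/K)$. Let now $L/K$ be any infinite totally ramified arithmetically profinite (APF) extension, not necessarily Galois, and let $\psi_{L/K}$ be its Herbrand function. We prove the following (theorem \ref{convex}).

\begin{enonce*}{Theorem B}
Let $w : \RR_{\geq 0} \to \RR$ be a continuous convex function. If $x = \sum_i a_i X^i \in \et_L$, the following are equivalent.
\begin{enumerate}
\item $\val(x-a_0) \geq w(0)$, and $\val(gx-x) \geq w(u)$ for all $u>0$ and $g \in \GG_K^u$.
\item $i + \psi_{L/K}(u)/|i|_p \geq w(u)$ for all $u \geq 0$ and $i \in S(x)$.
\end{enumerate}
\end{enonce*}

In other words, $x$ satisfies (1) if and only if each of its monomials does. For a single value of $u$, the contributions of the monomials to $gx-x$ can cancel each other. The next result (theorem \ref{sandwich}) says by how much. Let $e_K$ be the absolute ramification index of $K$, and let $\Phi_x(u) = \min_{i \in S(x)} ( i + \psi_{L/K}(u)/|i|_p )$.

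\begin{enonce*}{Theorem C}
If $x \in \et_L$ and $u>0$, then
\[ \Phi_x(u) \leq \inf_{g \in \GG_K^u} \val(gx-x) \leq \Phi_x\left(u + \frac{p e_K}{p-1}\right). \]
The constant $pe_K/(p-1)$ is optimal for each extension $L/K$.
\end{enonce*}

Finally, assume that $K$ is a finite extension of $\Qp$, of degree $d$ and residue degree $f$, and that $L/K$ is a Lubin-Tate extension. Let $G = 1+p^j \OO_K$ with $j \geq 1$ ($j \geq 2$ if $p=2$). Theorem B of \cite{BR25} computes $\et_L^{G \hy e \hy \sh,\lambda}$ for $(e,\lambda) = (d,dj)$. When $K/\Qp$ is ramified, the $G_n$ skip some of the ramification groups, and this makes a difference (theorem \ref{ltexact}).

\begin{enonce*}{Theorem D}
If $e>d-f$ and $\lambda \in \RR$, then $x \in \et_L^{G \hy e \hy \sh,\lambda}$ if and only if the numbers $i + p^{d(n+j)}/|i|_p - p^{\lambda+en}$, for $i \in S(x)$ and $n \geq 0$, are bounded below. If $0 < e \leq d-f$, there is a $\lambda$ for which this criterion is false.
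\end{enonce*}

We now say a word about the proofs. The function $\Phi_x$ is the composite of the convex function $\psi_{L/K}$ and of a concave polygon $P_x$, defined in the manner of the generalized Herbrand functions of Heiermann (see \cite{Hei96} and \cite{Kea14}). A cancellation at $u$ forces an additive polynomial to have many roots, and this implies that $\Phi_x$ is concave near $u$. Hence once $\Phi_x$ has dropped below $w$, it stays concave forever, and theorem C rules this out.

The use of Ax's theorem in this subject is due to Berger and Rozensztajn, who apply Le Borgne's optimal version \cite{LB10} of it. For theorem C, we borrow instead from Le Borgne's proof the fact that there are no cancellations in the Kummer tower. In order to pass from that tower to $L$, we use endomorphisms of the tilt of $\overline{K}$ that do not come from $\GG_K$. We measure their size by the distance between untilts of Fargues and Fontaine (chapter 2 of \cite{FF18}), which can be computed in either tower.

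\section{Polygons}
\label{secpol}

In this section, $\Omega$ is an algebraically closed field of characteristic $p$, complete for a valuation $\val$ with value group $\QQ$, and containing $k$ as a trivially valued subfield. We fix $X \in \Omega$ with $\val(X)=1$, and let $k\dpar{X^{1/p^\infty}} \subset \Omega$ be the closure of $\cup_{n \geq 0} k\dpar{X^{1/p^n}}$. We write $A \asymp B$ if $A/B$ lies between two positive constants when the variable is large enough.

\subsection{The polygon of a series}
\label{subpol}

Take $x = \sum_i a_i X^i \in k\dpar{X^{1/p^\infty}}$, and let $S(x)$ be as in the introduction.

\begin{defi}
\label{defpol}
The polygon of $x$ is the function $P_x(t) = \min_{i \in S(x)} (i + t/|i|_p)$, for $t \geq 0$. If $x \in k$, we set $P_x = +\infty$.
\end{defi}

Assume that $x \notin k$. On a bounded interval, only finitely many $i$ contribute to the minimum. The function $P_x$ is therefore continuous, concave, strictly increasing and piecewise affine, with slopes in $p^{\ZZ}$. It tends to $+\infty$, and $P_x(0) = \val(x-a_0)$. By concavity, $P_x(t) = \bigO(t)$ and $P_x(ct) \asymp P_x(t)$ for each $c>0$. A corner of a piecewise affine function is a point where its slope changes.

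\begin{lemm}
\label{growth}
Take $x \notin k$ and $0 < \alpha \leq 1$.
\begin{enumerate}
\item We have $\liminf_{t \to +\infty} P_x(t)/t^\alpha > 0$ if and only if $|i|_p = \bigO(i^{1/\alpha-1})$ as $i \to +\infty$ in $S(x)$ (an empty condition if $S(x)$ is finite).
\item If $|i|_p$ is unbounded on $S(x)$, then $P_x(t) = \smallo(t)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $P_x(t) \geq c t^\alpha$ for $t \gg 0$, and let $i \in S(x)$ be large. If $|i|_p \leq 1$, there is nothing to check. Otherwise $t = i \cdot |i|_p$ is large, and $2i \geq P_x(t) \geq c \cdot i^\alpha |i|_p^\alpha$ gives the bound. Conversely, if $i>0$ and $|i|_p \leq c \cdot i^{1/\alpha-1}$, then $i + t/|i|_p \geq i^{1-\alpha} (t/|i|_p)^\alpha \geq c^{-\alpha} t^\alpha$. Each of the finitely many other $i$ contributes an affine function with positive slope. This proves (1). Item (2) holds because $\limsup P_x(t)/t \leq 1/|i|_p$ for all $i \in S(x)$.
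\end{proof}

\begin{exem}
\label{exalpha}
For each $0 < \alpha \leq 1$, there is an $x$ such that $P_x(t) \asymp t^\alpha$. If $\alpha=1$, take $x=X$. Otherwise, take $x = \sum_{m \geq 1} X^{i_m}$ with $i_m = \lceil p^{m\alpha/(1-\alpha)} \rceil + p^{-m}$. The lower bound comes from lemma \ref{growth}, and the upper bound from the term $i_m$ with $p^m \asymp t^{1-\alpha}$.
\end{exem}

\subsection{Substitutions}
\label{subsubst}

If $z \in \Omega$ and $\val(z)>0$, let $\Delta_z(x) = \sum_i a_i X^i ((1+z)^i-1)$. This is the variation of $x$ under $X \mapsto X(1+z)$. If $t>0$, let $V_t = \Omega^{\val \geq t} / \Omega^{\val > t}$.

\begin{prop}
\label{subst}
Take $x \notin k$ and $t>0$.
\begin{enumerate}
\item If $\val(z) \geq t$, then $\val(\Delta_z(x)) \geq P_x(t)$.
\item The elements $z$ such that $\val(z) \geq t$ and $\val(\Delta_z(x)) > P_x(t)$ have at most $P_x'(t^-)/P_x'(t^+)$ distinct images in $V_t$.
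\item If $\val(z)=t$ and $t$ is not a corner of $P_x$, then $\val(\Delta_z(x)) = P_x(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $i \in S(x)$ as $p^m i'$, with $i' \in \ZZ$ prime to $p$, so that $p^m = 1/|i|_p$. If $\val(z) \geq t$, then $(1+z)^i - 1$ is the sum of $i' z^{p^m}$ and of an element of valuation $\geq 2p^m t$. This implies (1).

If $t \notin \QQ$, then $V_t=0$ and (2) is clear. Otherwise, choose $z_0,y_0 \in \Omega$ of valuations $t$ and $P_x(t)$. Let $S_t$ be the finite set of those $i \in S(x)$ for which $i+t/|i|_p = P_x(t)$. If $\zeta$ is the image of $z/z_0$ in the residue field of $\Omega$, the image of $\Delta_z(x)/y_0$ is $\sum_{i \in S_t} c_i \zeta^{1/|i|_p}$, where the $c_i$ are nonzero and do not depend on $z$. The numbers $1/|i|_p$ for $i \in S_t$ are pairwise distinct. The smallest is $P_x'(t^+)$ and the largest is $P_x'(t^-)$. The above sum is hence a polynomial of degree $P_x'(t^-)/P_x'(t^+)$ in $\zeta^{P_x'(t^+)}$. Since Frobenius is injective, this proves (2). Item (3) follows from (2), as $\Delta_0(x)=0$.
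\end{proof}

\section{The field of norms}
\label{secfon}

In this section, we gather what we need from the theory of the field of norms \cite{W83}, and we apply prop \ref{subst} to the action of the ramification groups. Let $C$ be the completion of $\overline{K}$, let $C^\flat$ be its tilt, and let $x \mapsto x^\sharp$ be the usual multiplicative map $C^\flat \to C$ (see \S 3 of \cite{S12}). If $E/K$ is finite, $\val_E$ is the valuation on $C$ such that $\val_E(E^\times) = \ZZ$. Let $\kappa = \kappa_K = pe_K/(p-1)$.

\subsection{Ramification}
\label{subram}

If $E/K$ is a totally ramified algebraic extension such that $\GG_K^u \GG_E$ is open in $\GG_K$ for all $u$, then $E/K$ is said to be APF, and we let
\[ \psi_{E/K}(u) = \int_0^u [\GG_K : \GG_K^s \GG_E] \, ds. \]
These functions are convex, and they are transitive in towers. Suppose that $E/K$ is finite, and let $\pi_E$ be a uniformizer of $E$. Take $u>0$, and let $t = \psi_{E/K}(u)$. Herbrand's theorem, which does not require $E/K$ to be Galois (see \S 1.1 of \cite{W83} or the appendix of \cite{Del84}), says that for $g \in \GG_K$,
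\begin{equation}
\label{herb}
\val_E(g(\pi_E)/\pi_E-1) \geq t \quad \text{if and only if} \quad g \in \GG_K^u \GG_E.
\end{equation}
Counting the conjugates $\pi'$ of $\pi_E$ over $K$ by means of (\ref{herb}), and integrating, we get
\begin{equation}
\label{herbsum}
\sum_{\pi'} \min(t, \val_E(\pi'/\pi_E-1)) = [E:K] \cdot u.
\end{equation}

Let $L/K$ be an infinite totally ramified APF extension, and let $\psi = \psi_{L/K}$. The maximal tamely ramified subextension $K^{\mathrm{t}}$ of $L/K$ has finite degree $m$. We have $\GG_K^u = \GG_{K^{\mathrm{t}}}^{mu}$ and $\psi(u) = \psi_{L/K^{\mathrm{t}}}(mu)$ for $u>0$, as well as $\kappa_{K^{\mathrm{t}}} = m \kappa_K$ and $X_K(L) = X_{K^{\mathrm{t}}}(L)$. As in \cite{W83}, the embedding of $X_K(L)$ in $C^\flat$ is by definition that of $X_{K^{\mathrm{t}}}(L)$. Theorems B and C for $L/K$ are therefore equivalent to the same theorems for $L/K^{\mathrm{t}}$. Until the end of \S \ref{secmod}, we assume that $K = K^{\mathrm{t}}$.

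Let $0 < u_1 < u_2 < \cdots$ be the corners of $\psi$, which tend to $+\infty$, and let $u_0=0$. For $n \geq 1$, let $E_n$ be the subfield of $L$ such that $\GG_{E_n} = \GG_K^u \GG_L$ for $u_{n-1} < u \leq u_n$. We have $E_1=K$ and $L = \cup_n E_n$, and $N_n = [E_n:K]$ is a power of $p$. The function $\psi_{E_n/K}$ is equal to $\psi$ on $[0,u_n]$, and has slope $N_n$ on $[u_{n-1},+\infty)$. The extension $E_{n+1}/E_n$ has a single ramification break, at $\psi(u_n)$. Let $r_n = (1-1/p) \psi(u_n)$.

\begin{lemm}
\label{normpow}
We have $r_n \leq N_n e_K$. If $\alpha \in \OO_{E_{n+1}}$ and $\ell = [E_{n+1}:E_n]$, then $\val_{E_n}(\alpha^\ell - \Nm_{E_{n+1}/E_n}(\alpha)) \geq r_n$.
\end{lemm}

\begin{proof}
We work modulo the elements with $\val_{E_n} \geq r_n$. By prop 2.2.1 of \cite{W83}, the norm $\Nm : \OO_{E_{n+1}} \to \OO_{E_n}$ is then additive. In particular $p^\ell \equiv p$, which is the first claim. The same result applies after an unramified base change, so that $\Nm(\beta-\alpha) \equiv \beta^\ell - \Nm(\alpha)$ for all integers $\beta$ of the maximal unramified extension of $E_n$. That field has an infinite residue field, so the characteristic polynomial of $\alpha$ is congruent to $T^\ell - \Nm(\alpha)$. Now set $T=\alpha$.
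\end{proof}

\subsection{The tilt}
\label{subtilt}

The results of this {\S} are well known. They are in \S 4 of \cite{W83} for strictly APF extensions, and we include arguments that apply to all APF extensions.

If $x \in C^\flat$, let $\val(x) = \val_K(x^\sharp)$ and $\rho_n(x) = (x^{1/N_n})^\sharp$. The map $x \mapsto x^\sharp$ identifies the ring $\OO_{C^\flat}/\OO_{C^\flat}^{\val \geq e_K}$ with $\OO_C/p$. Hence if $x,y \in \OO_{C^\flat}$, then
\begin{equation}
\label{tilt}
\min(\val(x-y), N_n e_K) = \min(\val_{E_n}(\rho_n(x)-\rho_n(y)), N_n e_K).
\end{equation}

The ring of integers of $X_K(L)$ is the inverse limit of the $\OO_{E_n}$ for the norm maps. If $\alpha = (\alpha_n)_n$ belongs to it, choose $A_n \in \OO_{C^\flat}$ with $\rho_n(A_n) = \alpha_n$. By lemma \ref{normpow} and (\ref{tilt}), we have $\val(A_{n+1}-A_n) \geq r_n$, so that the $A_n$ have a limit, which does not depend on the choices. The map $\alpha \mapsto \alpha_n$ is a ring homomorphism modulo $\val_{E_n} \geq r_n$ (\S 2.3 of \cite{W83}). Therefore $\alpha \mapsto \lim A_n$ gives a $k$-linear isometric embedding of $X_K(L)$ in $C^\flat$.

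Fix any uniformizer $X = (\pi_n)_n$ of $X_K(L)$, so that $\pi_n$ is a uniformizer of $E_n$, and $X_K(L) = k\dpar{X}$, and $\val(X)=1$. By the above, we have elements $X_n \in \OO_{C^\flat}$ such that
\begin{equation}
\label{approx}
\rho_n(X_n) = \pi_n \quad \text{and} \quad \val(X-X_n) \geq r_n.
\end{equation}

\begin{prop}
\label{tiltis}
The field $\hat{L}$ is perfectoid, and its tilt $\et_L$ is $k\dpar{X^{1/p^\infty}}$.
\end{prop}

\begin{proof}
We work in $\OO_C/p = \OO_{C^\flat}/X^{e_K}$. Let $B$ be the image of $k[X^{1/p^\infty}]$, and let $B_n = k[X_n^{1/N_n}]$ be the image of $\OO_{E_n}$. It is enough to show that $B = \cup_n B_n$. If $N$ is a power of $p$, then $X^{1/N} = X_n^{1/N}$ in our ring for $n \gg 0$, so that $B \subset \cup_n B_n$.

Take $n_0$ with $r_{n_0} > 1$, and for $n \geq n_0$ let $b_n = \frac{1}{2} \sum_{l=n_0}^{n-1} (r_l-1)/N_l$. As $\psi(u_l)/N_l \geq u_l - u_{l-1}$, we have $b_n \to +\infty$. In addition, $b_{j+1} - b_n \leq (r_j-1)/N_n$ if $j \geq n$. Fix $c \in \RR$. We show by descending induction on $n \geq n_0$ that the elements of $B_n$ of valuation $\geq b_n-c$ belong to $B$. For $n \gg 0$, they are zero. In general, it suffices to treat the monomials $X_n^{m/N_n}$ with $m/N_n \geq b_n-c$. We have a finite sum
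\[ X_n^{m/N_n} - X^{m/N_n} = \sum_{j \geq n} \left( X_j^{m/N_n} - X_{j+1}^{m/N_n} \right), \]
whose term of index $j$ is in $B_{j+1}$ and has valuation $\geq (m+r_j-1)/N_n \geq b_{j+1}-c$. This completes the induction. As $c$ is arbitrary, $B_n \subset B$.
\end{proof}

\subsection{The action of the ramification groups}
\label{subact}

We now use \S \ref{secpol} with $\Omega = C^\flat$. If $g \in \GG_K$, let $z_g = g(X)/X-1 \in C^\flat$.

\begin{prop}
\label{classes}
Take $u>0$ and $t = \psi(u)$. The elements $z_g$ with $g \in \GG_K^u$ have valuation $\geq t$, and they have exactly $\psi'(u^+)/\psi'(u^-)$ distinct images in $V_t$.
\end{prop}

\begin{proof}
Choose $n$ with $r_n > t+1$. We have $u < u_n$, so that $\psi_{E_n/K}(s) = \psi(s)$ and $\GG_K^s \GG_{E_n} = \GG_K^s \GG_L$ for $s$ near $u$. By (\ref{tilt}) and (\ref{approx}), for all $g \in \GG_K$,
\[ \min(\val(z_g), r_n-1) = \min(\val_{E_n}(g(\pi_n)/\pi_n-1), r_n-1). \]
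Let $\eps>0$ be small. By (\ref{herb}), we have $\val(z_g) \geq t$ if $g \in \GG_K^u$, and $\val(z_g) > t$ if and only if $g \in \GG_K^{u+\eps} \GG_L$. Since $\val(z_g-z_h) = \val(z_{h^{-1}g})$, the number of images is $[\GG_K^u \GG_L : \GG_K^{u+\eps} \GG_L] = \psi'(u^+)/\psi'(u^-)$.
\end{proof}

\begin{defi}
\label{defomega}
If $x \in C^\flat$ and $H$ is a subgroup of $\GG_K$, let $\omega_x(H) = \inf_{g \in H} \val(gx-x)$. If $u>0$, let $\omega_x(u) = \omega_x(\GG_K^u)$. If $x \in \et_L$, let $\Phi_x = P_x \circ \psi$.
\end{defi}

\begin{coro}
\label{concave}
If $x \in \et_L \setminus k$ and $u>0$, then $\omega_x(u) \geq \Phi_x(u)$. If the inequality is strict, then $\Phi_x'(u^+) \leq \Phi_x'(u^-)$.
\end{coro}

\begin{proof}
Let $t = \psi(u)$. If $g \in \GG_K^u$, then $gx-x = \Delta_{z_g}(x)$, and the inequality follows from props \ref{subst} and \ref{classes}. If it is strict, the same two results give $\psi'(u^+)/\psi'(u^-) \leq P_x'(t^-)/P_x'(t^+)$.
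\end{proof}

\section{The modulus of continuity}
\label{secmod}

In this section, we prove theorems B and C. The main step is to compare the polygons of two nearby elements of $C^\flat$ that belong to two different towers.

\subsection{The Kummer tower}
\label{subkum}

We first recall Ax's theorem \cite{Ax70} in characteristic $p$.

\begin{lemm}
\label{ax}
Let $M/K$ be an algebraic extension such that $\hat{M}$ is perfectoid, with tilt $\et_M$. If $x \in C^\flat$ and $A < \omega_x(\GG_M)$, there exists $y \in \et_M$ such that $\val(x-y) \geq A$.
\end{lemm}

\begin{proof}
By theorem 3.7 of \cite{S12}, $C^\flat$ is the completion of an algebraic closure of $\et_M$, whose Galois group is $\GG_M$. We can hence assume that $x$ belongs to a finite Galois extension of $\et_M$. Let $a$ be an element of trace $1$ of that extension. The element $a^{1/p^n}$ also has trace $1$. If $y = \Tr(a^{1/p^n} x)$, then $y-x = \sum_g g(a^{1/p^n}) (gx-x)$, and we take $n \gg 0$.
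\end{proof}

Let $\pi$ be a uniformizer of $K$, choose $\varpi \in C^\flat$ with $\varpi^\sharp = \pi$, and from now on let $M = \cup_{n \geq 0} K((\varpi^{1/p^n})^\sharp)$. We have $\OO_M/p = k[\varpi^{1/p^\infty}]/\varpi^{e_K}$, so that $\hat{M}$ is perfectoid and $\et_M = k\dpar{\varpi^{1/p^\infty}}$. If $y \in \et_M$, let $Q_y$ be its polygon with respect to $\varpi$. The following is the tilted form of the computation in \S 1.2 of \cite{LB10}.

\begin{lemm}
\label{kummer}
If $y \in \et_M$, then $\omega_y(\GG_K) = Q_y(\kappa)$.
\end{lemm}

\begin{proof}
If $g \in \GG_K$, then $\eps_g = g(\varpi)/\varpi$ is a compatible system of $p^n$-th roots of unity. Hence $\val(\eps_g-1) \geq \kappa$, and $\omega_y(\GG_K) \geq Q_y(\kappa)$ by prop \ref{subst}. Now choose $g$ that does not fix $(\varpi^{1/p})^\sharp$, so that $\val(\eps_g-1) = \kappa$. If $y = \sum_i b_i \varpi^i$, then $gy-y = \sum_{i \in S(y)} b_i \varpi^i (\eps_g^i-1)$, and the term of index $i$ has valuation $i + \kappa/|i|_p$. Since $|\kappa|_p<1$, this rational number has the same $p$-adic absolute value as $i$, and therefore determines $i$. The valuations of the terms are thus pairwise distinct, and $\val(gy-y) = Q_y(\kappa)$.
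\end{proof}

\subsection{Changing the tower}
\label{subchange}

Let $\mathbf{A} = \OO_K \otimes_{W(k)} W(\OO_{C^\flat})$, and let $\theta : \mathbf{A} \to \OO_C$ be Fontaine's map. It is $\OO_K$-linear, and $\theta([x]) = x^\sharp$. The ring $\mathbf{A}$ is $\pi$-adically complete, $\OO_C$ has no $\pi$-torsion, and the kernel of $\mathbf{A}/\pi = \OO_{C^\flat} \to \OO_C/\pi$ is the set of elements of valuation $\geq 1$. Consequently, $\ker(\theta)$ is generated by any of its elements whose image in $\OO_{C^\flat}$ has valuation $1$.

\begin{prop}
\label{distance}
Take $0<u<\kappa$ that is not a corner of $\psi$. If $\sigma : C^\flat \to C^\flat$ is a $k$-linear isometric ring homomorphism such that $\val(\sigma(X)/X-1) = \psi(u)$, then $\val(\sigma(\varpi)/\varpi-1) = u$.
\end{prop}

\begin{proof}
Let $t = \psi(u)$, and choose $n$ with $r_n > t+1$, so that $\psi_{E_n/K} = \psi$ near $u$. Let $F \in \OO_K[T]$ be the minimal polynomial of $\pi_n$, which is Eisenstein of degree $N_n$. The elements
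\[ \xi = [\varpi]-\pi \quad \text{and} \quad \xi_n = F([X_n^{1/N_n}]) \]
belong to $\ker(\theta)$, and their images in $\OO_{C^\flat}$ are $\varpi$ and $X_n$. Both are therefore generators of $\ker(\theta)$. The map $\sigma$ induces an $\OO_K$-algebra endomorphism of $\mathbf{A}$, and $\theta(\sigma \xi)$ and $\theta(\sigma \xi_n)$ then generate the same ideal of $\OO_C$.

Let $\beta = \rho_n(\sigma(X_n)/X_n)$. We have $\val(\sigma(X_n)/X_n-1) = t$ by (\ref{approx}), and hence $\val_{E_n}(\beta-1) = t$ by (\ref{tilt}). As $u$ is not a corner of $\psi$, (\ref{herb}) shows that $\val_{E_n}(\pi'/\pi_n-1) \neq t$ for every root $\pi'$ of $F$. We have $\theta(\sigma \xi_n) = F(\pi_n \beta) = \prod_{\pi'} (\pi_n \beta - \pi')$, so that by (\ref{herbsum}),
\[ \val_K(\theta(\sigma \xi_n)) = 1 + \frac{1}{N_n} \sum_{\pi'} \min(t, \val_{E_n}(\pi'/\pi_n-1)) = 1+u. \]

On the other hand, $\theta(\sigma \xi) = \pi(\eta^\sharp-1)$ where $\eta = \sigma(\varpi)/\varpi$. Hence $\val_K(\eta^\sharp-1) = u$. Let $\gamma = (\eta^{1/p})^\sharp$, so that $\eta^\sharp-1 = \prod_{\zeta^p=1} (\gamma-\zeta)$. Since $u<\kappa$ and $\val_K(\zeta-1) \geq \kappa/p$ for all these $\zeta$, we must have $\val_K(\gamma-1) < \kappa/p$, and all the factors have the same valuation. Therefore $\val_K(\gamma-1) = u/p < e_K$. This implies that $\val(\eta^{1/p}-1) = u/p$.
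\end{proof}

\begin{coro}
\label{compare}
If $x \in \et_L$ and $y \in \et_M$ and $A \in \RR$ are such that $\val(x-y) \geq A$, then $\min(\Phi_x(u),A) = \min(Q_y(u),A)$ for all $0 \leq u \leq \kappa$.
\end{coro}

\begin{proof}
By continuity, we can assume that $0<u<\kappa$, that $u$ is not a corner of $\psi$ or of $Q_y$, and that $t=\psi(u)$ is rational and is not a corner of $P_x$. Choose $z \in C^\flat$ of valuation $t$. The substitution $X \mapsto X(1+z)$ defines a $k$-linear isometric ring homomorphism $\et_L \to C^\flat$. We extend it to the algebraic closure of $\et_L$. The extension is still isometric because $\et_L$ is complete, and so it extends by continuity to $\sigma : C^\flat \to C^\flat$.

By prop \ref{distance}, we have $\val(\sigma(\varpi)/\varpi-1) = u$. Item (3) of prop \ref{subst}, applied in both towers, gives $\val(\sigma x-x) = \Phi_x(u)$ and $\val(\sigma y-y) = Q_y(u)$. The difference between $\sigma x-x$ and $\sigma y-y$ has valuation $\geq A$.
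\end{proof}

\begin{theo}
\label{sandwich}
If $x \in \et_L$ and $u>0$, then $\Phi_x(u) \leq \omega_x(u) \leq \Phi_x(u+\kappa)$.

If $0 \leq \kappa' < \kappa$, there exist $x \in \et_L$ and $u>0$ such that $\omega_x(u) > \Phi_x(u+\kappa')$.
\end{theo}

\begin{proof}
We can assume that $x \notin k$. The lower bound is in coro \ref{concave}. Take $A < \omega_x(\GG_K)$. By lemma \ref{ax}, there exists $y \in \et_M$ with $\val(x-y) \geq A$. We then have $\omega_y(\GG_K) \geq A$, so that $Q_y(\kappa) \geq A$ by lemma \ref{kummer}, and $\Phi_x(\kappa) \geq A$ by coro \ref{compare}. This proves that
\begin{equation}
\label{axsharp}
\omega_x(\GG_K) \leq P_x(\psi_{L/K}(\kappa_K)).
\end{equation}

Now let $n$ be such that $u_{n-1} < u \leq u_n$. As $x$ is fixed by $\GG_L$, we have $\omega_x(u) = \omega_x(\GG_{E_n})$. We apply (\ref{axsharp}) to $L/E_n$. For that extension, the construction of \S \ref{subtilt} gives the valuation $N_n \cdot \val$ and the uniformizer $X^{1/N_n}$. Each exponent $i$ becomes $N_n i$, and the polygon of $x$ becomes $N_n \cdot P_x$. Since $\kappa_{E_n} = N_n \kappa$, we get $\omega_x(u) \leq P_x(\psi_{L/E_n}(N_n \kappa))$. The slope of $\psi_{E_n/K}$ on $[u,u+\kappa]$ is $N_n$, so that $N_n \kappa \leq \psi_{E_n/K}(u+\kappa)$. The upper bound now follows from $\psi = \psi_{L/E_n} \circ \psi_{E_n/K}$.

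For the last claim, choose $u>0$ and $A$ such that $1+u+\kappa' < A < 1+\kappa$. We have $\omega_\varpi(\GG_K) = 1+\kappa$ by lemma \ref{kummer}. Lemma \ref{ax}, applied to $L$, gives $x \in \et_L$ with $\val(x-\varpi) \geq A$. Then $\omega_x(u) \geq A$, while $\Phi_x(u+\kappa') = Q_\varpi(u+\kappa') = 1+u+\kappa'$ by coro \ref{compare}.
\end{proof}

The lower bound is optimal as well: by coro \ref{concave}, it is an equality if $x=X$ and $u=u_n$.

\subsection{Convex estimates}
\label{subconvex}

We now show that the gap in theorem \ref{sandwich} cannot be detected by convex functions.

\begin{theo}
\label{convex}
Let $w : \RR_{\geq 0} \to \RR$ be continuous and convex. If $x = \sum_i a_i X^i \in \et_L$, the following are equivalent.
\begin{enumerate}
\item $\val(x-a_0) \geq w(0)$, and $\omega_x(u) \geq w(u)$ for all $u>0$.
\item $\Phi_x(u) \geq w(u)$ for all $u \geq 0$.
\end{enumerate}
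\end{theo}

\begin{proof}
We can assume that $x \notin k$. Since $\Phi_x(0) = \val(x-a_0)$, coro \ref{concave} shows that (2) implies (1).

Assume (1), let $D = \Phi_x - w$, and suppose that $D(s)<0$ for some $s$. We have $D(0) \geq 0$, so the connected component of $s$ in $\{ D<0 \}$ is an interval $(a,b)$ with $0 \leq a < b \leq +\infty$ and $D(a)=0$. On this interval, $\omega_x \geq w > \Phi_x$. By coro \ref{concave}, the slope of $\Phi_x$ does not increase at any point of $(a,b)$. Hence $\Phi_x$ and $D$ are concave on $[a,b)$, and
\[ D(u) \leq D(s) \cdot \frac{u-a}{s-a} \quad \text{for $s \leq u < b$}. \]
If $b$ were finite, we would have $D(b)=0$, which is excluded by this inequality. Therefore $b=+\infty$, and $D(u) \to -\infty$. However, theorem \ref{sandwich} and the concavity of $\Phi_x$ imply that for $u>a$,
\[ w(u) \leq \omega_x(u) \leq \Phi_x(u+\kappa) \leq \Phi_x(u) + \kappa \cdot \Phi_x'(a^+), \]
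so that $D$ is bounded below. This is a contradiction.
\end{proof}

\begin{coro}
\label{bounded}
If $w$ is continuous and convex and $x \in \et_L$, then $\omega_x - w$ is bounded below if and only if $\Phi_x - w$ is. In particular, $x \in X_K(L)$ if and only if $\omega_x - \psi$ is bounded below.
\end{coro}

\begin{proof}
Apply theorem \ref{convex} to $w+\mu$ with $\mu \ll 0$. For the second claim, note that $P_x(t)-t$ is bounded below if and only if $|i|_p \leq 1$ for all $i \in S(x)$.
\end{proof}

\begin{rema}
\label{traces}
By coro 3.2.7 of \cite{BR25}, there is in general no Galois equivariant projector $\et_L \to X_K(L)$. Theorem \ref{convex} provides a substitute. The $X_K(L)$-linear projector $\et_L \to \phi^{-m}(X_K(L))$ that deletes the terms with $|i|_p > p^m$ preserves condition (1), for all $m \geq 0$ and all convex $w$.
\end{rema}

\section{Super-H\"older vectors}
\label{secsh}

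In this section, $L/K$ is Galois and $\Gamma = \Gal(L/K)$ is a $p$-adic Lie group. We use the notation $\omega_x(H)$ for subgroups $H$ of $\Gamma$ as well. If $G$ is a uniform open subgroup of $\Gamma$, then by definition $x \in \et_L^{e \hy \sh}$ if and only if $\liminf_{n \to +\infty} \omega_x(G_n)/p^{en} > 0$.

\subsection{Totally ramified extensions}
\label{subtot}

Assume that $L/K$ is totally ramified, and that $d = \dim \Gamma \geq 1$. Sen's theorem \cite{S72} states that there is a constant $c$ such that $\Gamma^{ne_K+c} \subset G_n \subset \Gamma^{ne_K-c}$ for $n \gg 0$. Since $[G_n:G_{n+1}] = p^d$, the extension $L/K$ is APF, and
\begin{equation}
\label{sen}
\psi_{L/K}(u) \asymp p^{du/e_K}.
\end{equation}
Combining these facts with theorem \ref{sandwich}, we get the following.

\begin{prop}
\label{liemod}
There exist $c_1,c_2>0$ and $n_0 \geq 0$ such that for all $x \in \et_L$ and $n \geq n_0$, we have $P_x(c_1 p^{dn}) \leq \omega_x(G_n) \leq P_x(c_2 p^{dn})$.
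\end{prop}

\begin{theo}
\label{shtot}
Take $x \in \et_L$.
\begin{enumerate}
\item If $0<e \leq d$, then $x \in \et_L^{e \hy \sh}$ if and only if $|i|_p = \bigO(i^{d/e-1})$ as $i \to +\infty$ in $S(x)$.
\item If $e>d$, then $\et_L^{e \hy \sh} = k$.
\item If $\limsup_{n \to +\infty} \omega_x(G_n)/p^{dn} > 0$, then $x \in \cup_{m \geq 0} \phi^{-m}(X_K(L)) = \et_L^{d \hy \sh}$.
\end{enumerate}
\end{theo}

\begin{proof}
We can assume that $x \notin k$. Recall that $P_x(ct) \asymp P_x(t)$ for each $c>0$. By prop \ref{liemod}, we have $\omega_x(G_n) \asymp P_x(p^{dn})$, so that $x \in \et_L^{e \hy \sh}$ if and only if $\liminf_{t \to +\infty} P_x(t)/t^{e/d} > 0$. Items (1) and (3) now follow from lemma \ref{growth}, and (2) from $P_x(t) = \bigO(t)$.
\end{proof}

By example \ref{exalpha}, the fields $\et_L^{e \hy \sh}$ for $0<e \leq d$ are pairwise distinct.

\subsection{The case $e=1$}
\label{subone}

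We keep the assumptions of \S \ref{subtot}, and suppose that $d \geq 2$. In \S 5 of \cite{Ber16}, the locally analytic vectors of certain rings of Lubin-Tate periods are written as power series in $d-1$ variables, whose coefficients are locally $K$-analytic. The analogue in characteristic $p$ uses monomials that are built digit by digit, as divided powers are. If $1 \leq j \leq d-1$ and $n \in \NN$ has base $p$ expansion $\sum_{s \geq 0} n_s p^s$, let
\[ y_j^{[n]} = \prod_{s \geq 0} \left( X^{1/p^{(d-1)s+j}} \right)^{n_s}. \]
If $\nbf = (n_1,\hdots,n_{d-1}) \in \NN^{d-1}$, let $y^{[\nbf]} = y_1^{[n_1]} \cdots y_{d-1}^{[n_{d-1}]}$ and $|\nbf| = \max_j n_j$.

\begin{coro}
\label{taylor}
Each $x \in \et_L$ has a unique expansion $x = \sum_{\nbf \in \NN^{d-1}} x_\nbf \cdot y^{[\nbf]}$ with $x_\nbf \in X_K(L)$ and $x_\nbf \to 0$. We have $x \in \et_L^{1 \hy \sh}$ if and only if $\liminf_{|\nbf| \to +\infty} \val(x_\nbf)/|\nbf| > 0$.
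\end{coro}

\begin{proof}
Write $y^{[\nbf]} = X^{\delta(\nbf)}$. Each positive integer is of the form $(d-1)s+j$ in exactly one way, so that $\delta$ is a bijection from $\NN^{d-1}$ to $\ZZ[1/p] \cap [0,1)$. This gives the first claim. If $p^s \leq |\nbf| < p^{s+1}$, then $p^{(d-1)s} < |\delta(\nbf)|_p \leq p^{(d-1)(s+1)}$. Hence the exponents $i$ that occur in $x_\nbf \cdot y^{[\nbf]}$ satisfy $|i|_p = |\delta(\nbf)|_p \asymp |\nbf|^{d-1}$, and the smallest of them is $\val(x_\nbf)+\delta(\nbf)$. The condition $|i|_p = \bigO(i^{d-1})$ of theorem \ref{shtot} is therefore equivalent to $|\nbf| = \bigO(\val(x_\nbf))$.
\end{proof}

\subsection{Arbitrary residue extensions}
\label{subgen}

We now only assume that the inertia subgroup $I$ of $\Gamma$ is infinite, and we let $d = \dim I$. Let $k_L$ be the residue field of $L$, let $K'$ be the completion of $L^I$, and let $L' = LK'$. The extension $L'/K'$ is totally ramified with group $I$, and $L'$ has the same completion as $L$. Hence $\et_L$ is the completed perfection of $X_{K'}(L') = k_L\dpar{X}$. The group $\Gamma$ acts on $\et_L$, with continuous orbit maps. It preserves $K'$ and $L'$, and therefore also $X_{K'}(L')$.

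Choose the uniform open subgroup $G$ of $\Gamma$ so that $J = G \cap I$ and $G/J$ are uniform (prop 1.1.4 of \cite{BR25}). Since $G/J$ has no torsion, $G_n \cap I = J_n$. If $a \in k_L$, let $\nu(a)$ be the smallest $n \geq 0$ such that $G_n$ fixes $a$.

\begin{lemm}
\label{goodunif}
There is a uniformizer $X$ of $X_{K'}(L')$ such that $\liminf_n \omega_X(G_n)/p^{dn} > 0$.
\end{lemm}

\begin{proof}
Let $\mm$ be the maximal ideal of the ring of integers of $X_{K'}(L')$. Let $c_1$ and $n_0$ be given by prop \ref{liemod} for $L'/K'$ and $J$, and let $m_n = \lfloor c_1 p^{dn} \rfloor$. We increase $n_0$ so that $m_{n_0} \geq 2$. If $n \geq n_0$ and $m \leq m_n$, then $J_n$ acts trivially on the $k_L$-vector space $\mm/\mm^m$. That space hence has a semilinear action of $G_n/J_n = \Gal(k_L/k_L^{G_n})$, with open stabilizers. By Galois descent, such spaces are spanned by their invariants, and taking invariants is exact.

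We can therefore find a uniformizer $Z_{n_0}$ that is fixed by $G_{n_0}$ modulo $\mm^{m_{n_0}}$, and then by induction elements $Z_{n+1} \equiv Z_n \bmod{\mm^{m_n}}$ that are fixed by $G_{n+1}$ modulo $\mm^{m_{n+1}}$. Their limit $X$ satisfies $\omega_X(G_n) \geq m_n$ for $n \geq n_0$.
\end{proof}

\begin{theo}
\label{shgen}
Let $X$ be as in lemma \ref{goodunif}, and take $x = \sum_i a_i X^i \in \et_L$ with $a_i \in k_L$. If $0<e \leq d$, then $x \in \et_L^{e \hy \sh}$ if and only if
\[ |i|_p = \bigO(i^{d/e-1}) \quad \text{and} \quad p^{\nu(a_i)} = \bigO(i^{1/e}) \quad \text{as $i \to +\infty$ in $S(x)$}. \]
If $e>d$, then $\et_L^{e \hy \sh} = k_L$.
\end{theo}

\begin{proof}
The elements of $k_L$ have open stabilizers, so we can assume that $x \notin k_L$. If $x$ is super-H\"older of exponent $e$ for $\Gamma$, it is also so for $I$. By theorem \ref{shtot}, we then have $e \leq d$, and the first condition holds.

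Assume now that $e \leq d$ and that the first condition holds. If $g \in G_n$ with $n \gg 0$, let $x^g = \sum_i g(a_i) X^i$, so that
\[ gx-x = \Delta_{z_g}(x^g) + (x^g-x). \]
We have $P_{x^g} = P_x$. By lemma \ref{goodunif}, prop \ref{subst} and lemma \ref{growth}, there exists $c>0$ such that $\val(\Delta_{z_g}(x^g)) \geq c p^{en}$ for all $n \gg 0$ and $g \in G_n$. In addition, $\inf_{g \in G_n} \val(x^g-x)$ is the infimum $j_n$ of those $i$ for which $\nu(a_i)>n$. Hence $x \in \et_L^{e \hy \sh}$ if and only if $\liminf_n j_n/p^{en} > 0$, and this is the second condition.
\end{proof}

If $k_L/k$ is finite, every uniformizer is as in lemma \ref{goodunif}, and the second condition always holds.

\section{The Lubin-Tate case}
\label{seclt}

In this last section, $K$ is a finite extension of $\Qp$ of degree $d$, and $k$ has $q=p^f$ elements. Let $L/K$ be the Lubin-Tate extension attached to a uniformizer $\pi$, so that $\Gamma = \OO_K^\times$. One can choose $X$ so that $a \in \OO_K^\times$ acts on $\et_L = k\dpar{X^{1/p^\infty}}$ by $X \mapsto [a](X)$ (see \S 3.2 of \cite{BR25}), but the results below hold for any uniformizer $X$.

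\subsection{The $\pi$-adic filtration}
\label{subpiadic}

If $n \geq 1$, let $U_n = 1+\pi^n \OO_K$. We have $\Gamma^u = U_n$ for $n-1 < u \leq n$ (\S 4.1 of \cite{Ser67}). The function $\psi = \psi_{L/K}$ is therefore affine between consecutive integers, $\psi(n) = q^n-1$, and its slope is multiplied by $q$ at each $n \geq 1$.

\begin{coro}
\label{ltconvex}
Let $(w_n)_{n \geq 0}$ be a convex sequence, for instance $w_n = p^{\lambda+en}+\mu$. If $x = \sum_i a_i X^i \in \et_L$, the following are equivalent.
\begin{enumerate}
\item $\val(x-a_0) \geq w_0$, and $\omega_x(U_n) \geq w_n$ for all $n \geq 1$.
\item $i + (q^n-1)/|i|_p \geq w_n$ for all $n \geq 0$ and $i \in S(x)$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $w$ be the piecewise affine interpolation of $(w_n)_n$. We have $\val(x-a_0) \leq \omega_x(U_1) \leq \omega_x(U_2) \leq \cdots$. Hence if (1) holds and $n-1<u \leq n$, then $\omega_x(u) \geq \max(w_{n-1},w_n) \geq w(u)$, and (2) follows from theorem \ref{convex}. The converse follows from coro \ref{concave}.
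\end{proof}

\subsection{The $p$-adic filtration}
\label{subpadic}

Let $G = 1+p^j \OO_K$ with $j \geq 1$ ($j \geq 2$ if $p=2$). This group is uniform, and $G_n = U_{e_K(n+j)}$.

\begin{theo}
\label{ltexact}
Take $e>0$ and $\lambda \in \RR$, and let $R_{e,\lambda}$ be the set of $x \in \et_L$ such that the sequence $P_x(p^{d(n+j)}) - p^{\lambda+en}$ is bounded below. We have $R_{e,\lambda} \subset \et_L^{G \hy e \hy \sh,\lambda}$.
\begin{enumerate}
\item If $e > d-f$, this inclusion is an equality for all $\lambda$.
\item If $e \leq d-f$, it is strict for some $\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $h=d-f$ and $\tau_n = \psi(e_K(n+j)) = p^{d(n+j)}-1$. If $x \notin k$, the slopes of $P_x$ are bounded, so that we can replace $p^{d(n+j)}$ by $\tau_n$ in the definition of $R_{e,\lambda}$. Since $\kappa \leq 2e_K$, theorem \ref{sandwich} gives
\begin{equation}
\label{ltsand}
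P_x(\tau_n) \leq \omega_x(G_n) \leq P_x(\tau_{n+2}),
\end{equation}
and this implies the inclusion.

We prove (1). Take $x \notin k$ with $\omega_x(G_n) \geq w_n = p^{\lambda+en}+\mu$ for all $n \geq 0$. Decreasing $\mu$, we can assume that $P_x(\tau_0) \geq w_0$. Let $s_n = P_x(\tau_{n+1})-P_x(\tau_n)$. If $n \geq 1$ and $P_x(\tau_n) < w_n$, then $P_x'(\tau_n^+) \leq q^{-1} P_x'(\tau_n^-)$ by coro \ref{concave}, and therefore
\[ s_n \leq P_x'(\tau_n^+) (\tau_{n+1}-\tau_n) \leq q^{-1} P_x'(\tau_n^-) \cdot p^d (\tau_n-\tau_{n-1}) \leq p^h s_{n-1}. \]
Suppose that there is such an $n$, and take the smallest one. We then have $s_{n-1} < w_n-w_{n-1}$. As $w_{m+1}-w_m = p^e(w_m-w_{m-1})$ and $e>h$, we find by induction that $P_x(\tau_m) < w_m$ and $s_m \leq p^h s_{m-1} < w_{m+1}-w_m$ for all $m \geq n$. Hence $P_x(\tau_m) = \bigO(m p^{hm}) = \smallo(p^{em})$, which contradicts (\ref{ltsand}). Therefore $P_x(\tau_n) \geq w_n$ for all $n$.

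We now prove (2). Let $H = 1+p^j W(k) \subset \OO_K^\times$. The extension $L^H/K$ is a totally ramified $p$-adic Lie extension of dimension $h \geq e$. By example \ref{exalpha}, there is an $x \in \et_{L^H}$ whose polygon, with respect to a uniformizer of $X_K(L^H)$, is $\asymp t^{e/h}$. Theorem \ref{sandwich} and (\ref{sen}) for $L^H/K$ give $\omega_x(u) \asymp p^{eu/e_K}$. The same results for $L/K$ then show that the polygon of $x$ with respect to $X$ satisfies $P_x(t) \asymp t^{e/d}$. If $B>q$ is large enough, we have $P_x(Bt)-P_x(t) \geq t^{e/d}$ for $t \gg 0$. By concavity,
\[ P_x(qt)-P_x(t) \geq \frac{q-1}{B-1} \cdot t^{e/d} \quad \text{for $t \gg 0$}. \]

If $m = e_K(n+j)$, then $G_n = U_m = U_{m+1} \cdot (1+p^{n+j}W(k))$. As $x$ is fixed by $H$, there is a constant $c>0$ such that for $n \gg 0$,
\[ \omega_x(G_n) = \omega_x(U_{m+1}) \geq P_x(q^{m+1}-1) \geq P_x(q\tau_n) \geq P_x(\tau_n) + c p^{en}. \]
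Let $b = \liminf_n P_x(\tau_n)/p^{en}$, which is positive and finite, and define $\lambda$ by $p^\lambda = b+c/2$. Then $x \in \et_L^{G \hy e \hy \sh,\lambda}$ and $x \notin R_{e,\lambda}$.
\end{proof}

If $K/\Qp$ is unramified, then $d=f$, and theorem \ref{ltexact} computes $\et_L^{G \hy e \hy \sh,\lambda}$ for all $e$ and $\lambda$. For any $K$, we have $R_{d,dj} = k\dpar{X}$, so that theorem B of \cite{BR25} is the case $(e,\lambda) = (d,dj)$, and it holds for $p=2$ as well.

\begin{thebibliography}{Ber16}

\bibitem[Ax70]{Ax70}
J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Ber16]{Ber16}
L.~Berger, \emph{Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. \textbf{165} (2016), 3567--3595.

\bibitem[BR22]{BR22}
L.~Berger and S.~Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue \textbf{5} (2022), 1261--1276.

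\bibitem[BR25]{BR25}
L.~Berger and S.~Rozensztajn, \emph{Super-H\"older vectors and the field of norms}, Algebra Number Theory \textbf{19} (2025), no.~1. Statement numbers refer to arXiv:2209.02572.

\bibitem[Del84]{Del84}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem[FF18]{FF18}
L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Hei96]{Hei96}
V.~Heiermann, \emph{De nouveaux invariants num\'eriques pour les extensions totalement ramifi\'ees de corps locaux}, J. Number Theory \textbf{59} (1996), 159--202.

\bibitem[Kea14]{Kea14}
K.~Keating, \emph{Indices of inseparability in towers of field extensions}, arXiv:1402.5193.

\bibitem[LB10]{LB10}
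J.~Le~Borgne, \emph{Optimisation du th\'eor\`eme d'Ax-Sen-Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010), 1105--1123.

\bibitem[Por24]{Por24}
G.~Porat, \emph{Locally analytic vectors and decompletion in mixed characteristic}, arXiv:2407.19791.

\bibitem[Sch12]{S12}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem[Sen72]{S72}
S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math. \textbf{17} (1972), 44--50.

\bibitem[Ser67]{Ser67}
J.-P.~Serre, \emph{Local class field theory}, in Algebraic Number Theory (Brighton, 1965), Academic Press, 1967, 128--161.

\bibitem[Win83]{W83}
J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

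\end{thebibliography}

\end{document}
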